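\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}

\title{Minimum Conditional Entropy Coupling\\ without the Exponential Table}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a class variable $X$ and features $Y_1,\ldots,Y_m$ of which only the individual distributions are known. Minimum conditional entropy coupling (MCEC) asks for a joint distribution that minimizes $H(X|Y_1,\ldots,Y_m)$. Li, Chen and Asoodeh approximated the optimum within $O(\log\log N)$ in time polynomial in the size $N$ of the joint probability table, which is exponential in $m$. They asked whether the gap can be made constant or arbitrarily small, and whether the exponential running time can be avoided. We improve the gap and the running time together. First, a linear program gives a coupling within $1+\eps$ bits of the optimum in time polynomial in $1/\eps$ and the input length $n$. Second, for every fixed $\eps>0$, a coupling within $\eps$ of the optimum can be found in time $n^{O(1)}r^{O((\log\log r)^{3/2})}$, where $r$ is the number of classes. This is almost polynomial for every input, and polynomial unless $r$ is nearly a power of $n$. Both algorithms are deterministic, allow any $m$, and match all marginals exactly. The second extends to $H(X_1,\ldots,X_k|Y_1,\ldots,Y_m)$ for any $k$.
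\end{abstract}

\section{Introduction}

Consider the task of predicting a categorical variable $X$ from categorical features $Y_1,\ldots,Y_m$ when each variable has been observed in a different dataset. The data determine the distributions $P$ of $X$ and $Q_i$ of $Y_i$, and nothing else. Li, Chen and Asoodeh \cite{lca} proposed to choose the joint distribution under which $X$ is most predictable. This is the \emph{minimum conditional entropy coupling} (MCEC) problem
\begin{equation}\label{eq:mcec}
H^*(P\Vert Q_1,\ldots,Q_m):=\min_{X\sim P,\;Y_1\sim Q_1,\ldots,Y_m\sim Q_m}H(X|Y_1,\ldots,Y_m).
\end{equation}
Its value is the smallest cross entropy loss compatible with the marginals. The case $m=1$ is minimum entropy coupling, which is already NP-hard \cite{vid,kss}.

Let $n$ be the binary length of the rational input, let $r=|\mathrm{supp}(P)|$, and let $N=r\prod_i|\mathrm{supp}(Q_i)|$. The algorithm of \cite{lca} takes time polynomial in $N$ and has additive gap $O(\log\log N)$. With one hundred binary features, $N$ exceeds $2^{100}$. Two questions are left open in \cite{lca}.

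\smallskip
\noindent\textbf{Running time:} Can a compact representation of the coupling remove the exponential dependence on $m$?

\smallskip
\noindent\textbf{Accuracy:} Can the gap be reduced to a constant, or to any prescribed $\eps>0$?

\smallskip
A compact optimal coupling always exists. The objective is concave, so it is minimized at a vertex of the polytope of couplings, and a vertex has at most $n$ nonzero entries. The difficulty is to find one. The probability masses must fit into every marginal, and must also occupy \emph{distinct} feature tuples. The second requirement ties all the features together, and it is absent when the objective is the joint entropy.

We prove the following results.
\begin{itemize}
\item \emph{One bit in polynomial time.} MCEC can be solved within $1+\eps$ bits in time polynomial in $n$ and $1/\eps$ (Theorem~\ref{thm:onebit}). The algorithm also certifies a lower bound with the same accuracy. Thus the classical one-bit guarantee for $m=1$ \cite{cgv} holds, up to $\eps$, for every $m$.
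\item \emph{Any accuracy in almost polynomial time.} MCEC can be solved within $\eps$ in time $n^{O(1)}r^{c(\eps)(\log\log r)^{3/2}}$ (Corollary~\ref{cor:scheme}). This follows from our main result, Theorem~\ref{thm:list}: without knowing $P$, one can compute a short list of couplings of the features that contains a near-optimal one for every $P$ on $r$ classes.
\item \emph{Several class variables.} The minimum of $H(X_1,\ldots,X_k|Y_1,\ldots,Y_m)$ can be found within $\eps$ in almost polynomial time, with both $k$ and $m$ part of the input (Corollary~\ref{cor:scheme}).
\item \emph{Independent features.} The variant of \cite{lca} in which the features must be independent has an efficient polynomial-time approximation scheme (Proposition~\ref{prop:imec}).
\end{itemize}
We do not obtain a strictly polynomial scheme for \eqref{eq:mcec} for all $r$; see Section~\ref{sec:limits}.

\subsection{Previous Works}

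For the minimum joint entropy of two marginals, Cicalese, Gargano and Vaccaro \cite{cgv} obtained a gap of one bit. Constant gaps for many marginals were obtained in \cite{li,ckq}. Compton \cite{compton} gave an approximation scheme for a fixed number of marginals, and Wang \cite{wang} recently removed that restriction. These results concern the joint entropy, so they apply to \eqref{eq:mcec} only when $m=1$. To our knowledge, the best previous guarantee for $m\ge2$ is that of \cite{lca}. We use the following result as a subroutine.

\smallskip
\noindent\textbf{Wang's scheme} \cite[Theorem 1.1]{wang}\textbf{:} Given any number of rational distributions of total length $n$, a deterministic algorithm finds a coupling whose joint entropy is within $\eps$ of the minimum in time $2^{\widetilde O(\eps^{-2})}n^{O(1)}$.

\smallskip
With a single class variable we need only two marginals. In that case \cite{compton} can be used instead, if the exponent of $n$ is allowed to depend on $\eps$.

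Several of our tools have earlier sources. The objective of our linear program is modeled on the profile, or information spectrum, lower bound \cite{ckq,sy}. Sparse multi-marginal couplings were computed by the ellipsoid method in \cite{ab}, for linear costs. The deficit in Section~\ref{sec:tools} is a one-sided form of the entropic distance on the majorization lattice \cite{cv,cgv13}. The approximation scheme uses list trimming \cite{ik}, random coloring \cite{ayz}, and the modular-sum coupling of two uniform variables in \cite[Proposition 2]{lca}.

\section{Comparing Distributions by Their Atoms}\label{sec:tools}

Logarithms are natural, so one bit is $\log2$. We write $\log^+=\max\{\log,0\}$, $h_{\mathsf b}$ for the binary entropy function, and $\cC(\cdots)$ for the set of couplings. Appendix~\ref{app:tools} proves the statements of this section.

A \emph{vector} is a nonnegative function $p$ on a finite set with mass $|p|:=\sum_xp(x)\le1$. Its positive entries are its \emph{atoms}, and $H(p):=\sum_xp(x)\log(1/p(x))$. For a vector $\pi(x,y)$ with second marginal $q$, put
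\[
H_\pi:=\sum_{x,y}\pi(x,y)\log\frac{q(y)}{\pi(x,y)}.
\]
For $|p|\ge|q|$, let $H^*(p\Vert q)$ be the minimum of $H_\pi$ over all $\pi$ with second marginal $q$ and first marginal at most $p$. Then \eqref{eq:mcec} is the minimum of $H^*(P\Vert R)$ over $R\in\cC(Q_1,\ldots,Q_m)$.

If $|p|=|q|$, lay out the atoms of each vector in nonincreasing order as consecutive subintervals of $[0,|p|]$. The lengths of the intersections form the \emph{sorted coupling}.

\begin{theorem}\label{thm:sorted}
If $\pi^\downarrow$ is the sorted coupling of $p,q$, then for every $\pi\in\cC(p,q)$,
\[
H_{\pi^\downarrow}\le\sum_{x,y}\pi(x,y)\log\Big(1+\frac{q(y)}{p(x)}\Big).
\]
\end{theorem}

\begin{proposition}\label{prop:basic}
Let $P$ be a distribution with at most $r$ atoms.
\begin{enumerate}
\item If $|p|\ge|q|\ge|q'|$, then $H^*(p\Vert q')\le H^*(p\Vert q)+H^*(q\Vert q')$.
\item Decreasing or splitting atoms of $q$ does not increase $H^*(p\Vert q)$.
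\item If $\pi,\pi'$ have second marginals $q,q'$ and total mass at most one, then
\[
0\le H_{\pi+\pi'}-H_\pi-H_{\pi'}\le\sum_y(q+q')(y)\,h_{\mathsf b}\Big(\frac{q'(y)}{(q+q')(y)}\Big)\le h_{\mathsf b}(|\pi'|).
\]
\item Replacing some atoms of $q$ by atoms of size at most $s$, with the same total mass, increases $H^*(P\Vert q)$ by at most $rs$.
\item If $q\le R$, $|R|=1$ and $|q|=1-\eta$, then $H^*(P\Vert R)\le H^*(P\Vert q)+\eta\log r+h_{\mathsf b}(\eta)$.
\end{enumerate}
\end{proposition}

\subsection{Transport between atom sizes}

Theorem~\ref{thm:sorted} charges one bit for pairing two atoms of equal size. For high accuracy we need a bound that charges nothing for this.

Fix $\gamma\in(0,1/4]$. For $t\in[0,\gamma)$, let $[u]_t$ be $u>0$ rounded down to the grid $e^{t+\gamma\mathbb Z}$. Define
\[
\rho_t(u,w):=\mathbf 1\{[u]_t\ne[w]_t\}\log\Big(1+\frac{[w]_t}{[u]_t}\Big),
\qquad \rho:=\frac1\gamma\int_0^\gamma\rho_t\,dt.
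\]
Since $1+ab\le(1+a)(1+b)$, both $\rho_t$ and $\rho$ satisfy the triangle inequality.

The \emph{spectrum} $\alpha_p$ is the measure on $(0,\infty)$ that has mass $p(x)$ at the point $p(x)$ for each atom $x$. For measures with $|\alpha|\ge|\beta|$, let $\cT(\alpha,\beta)$ be the least $\rho$-cost of transporting a part of $\alpha$ onto $\beta$. Composing and adding transport plans shows that $\cT$ satisfies the triangle inequality and is subadditive.

\begin{theorem}\label{thm:stable}
For $|p|\ge|q|$,
\[
H^*(p\Vert q)\le\cT(\alpha_p,\alpha_q)+O(\gamma\log(1/\gamma)),
\]
with an absolute implied constant. Moreover,
\begin{equation}\label{eq:rho}
\rho(u,w)\le\log\Big(1+\frac{2w}u\Big),\qquad
\rho(u,w)\le\frac2\gamma\Big|\log\frac wu\Big|,\qquad
u\rho(u,w)\le\frac4\gamma|w-u|.
\end{equation}
\end{theorem}

\subsection{The deficit}

Let $\phi_T(s):=\sum_a\min\{T(a),s\}$. This is concave in $s$ and in $T$, and
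\begin{equation}\label{eq:phi}
\int_0^1\phi_T(s)\frac{ds}s=H(T)+|T|.
\end{equation}
Let $T,V$ have equal mass, and pad them with zeros to equal length. Then $\phi_T\ge\phi_V$ holds exactly when $V$ majorizes $T$, that is, when $T$ is an average of permutations of $V$ \cite{mo}.

If $|T|=|S|$, then $\min\{\phi_T,\phi_S\}$ is concave and piecewise linear with integer slopes. It therefore equals $\phi_V$ for a vector $V$ of the same mass, the \emph{join} $T\vee S$. The slopes at zero show that $V$ has no more atoms than $T$. Define the \emph{deficit}
\[
d(T\Vert S):=\int_0^1\big(\phi_T(s)-\phi_S(s)\big)_+\frac{ds}s=H(T)-H(T\vee S).
\]
It satisfies the triangle inequality and does not increase when entries of $S$ are averaged. The next result says that a deficit in one marginal is not amplified by coupling.

\begin{theorem}\label{thm:merge}
Let $|T|=|S|$ and $d=d(T\Vert S)$. There is $\Gamma\in\cC(T,S)$ with the following properties.
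\begin{enumerate}
\item Let $R$ be any vector on a product of two sets with first marginal $T$. If $R'$ is obtained by passing the first coordinate through the channel $\Gamma(\cdot|a)$, then $d(R\Vert R')\le d$.
\item For every $\delta>0$ and every set $\mathcal H$, we have $\Gamma(\{a:T(a)\le\delta\}\times\mathcal H)\le2\delta|\mathcal H|+\sqrt{2d}$.
\end{enumerate}
In addition, $\cT(\alpha_T,\alpha_{T\vee S})\le2(d+\sqrt{2d})/\gamma$.
\end{theorem}

\section{MCEC within One Bit}

From now on, $Y=(Y_1,\ldots,Y_m)$, $y$ is a tuple of feature values, and $H^*$ alone denotes \eqref{eq:mcec}. Couplings are output as lists of their nonzero entries.

\begin{theorem}\label{thm:onebit}
Given $P,Q_1,\ldots,Q_m$ and $\eps\in(0,1)$, one can compute, in deterministic time polynomial in $n$ and $1/\eps$, a number $v$ and a coupling such that
\[
v-\eps\le H^*\le H(X|Y)\le v+\log2.
\]
\end{theorem}

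The linear program behind this theorem has exponentially many variables and constraints. We first show how to solve programs of its form.

\begin{lemma}\label{lem:lp}
Let $j$ range over an explicit finite set, and let $B$ be a positive integer. Consider a linear program in variables $z(y,j)\ge0$ with constraints
\begin{equation}\label{eq:cap}
\sum_jz(y,j)\le1\quad\text{for every }y,\qquad \sum_{y,j}z(y,j)\le B.
\end{equation}
Suppose that its objective and its other constraints are given explicitly in terms of the sums $\sum_{y:y_i=a}z(y,j)$. Then one can find an optimal solution, or detect infeasibility, in time polynomial in $B$ and the length of this description.
\end{lemma}

\begin{proof}
The polytope \eqref{eq:cap} is that of a truncated partition matroid. Each vertex selects at most $B$ distinct tuples and one index $j$ for each. Write $z$ as a convex combination of vertices. The program in the coefficients has polynomially many rows. By the ellipsoid method, it suffices to solve the separation problem of its dual, and a primal solution is then supported on the generated columns \cite[Chapter 6]{gls}.

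Separation amounts to maximizing $\sum_{y,j}z(y,j)g_j(y)$ over \eqref{eq:cap}, where $g_j(y)=\sum_iu_{ij}(y_i)$. For each $j$, find the $B$ best tuples for $g_j$ by adding one coordinate at a time and keeping the $B$ best prefixes. The union of these lists contains a set of $B$ best tuples for $g=\max_jg_j$. Select those with $g>0$, each with a maximizing index.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:onebit}]
Put $B=\lceil3r/\eps\rceil$. Let $w$ range over the numbers $B^{-1}(1+\eps/3)^j$, $j\ge0$, up to the first that is at least one. Let $v$ be the value of
\begin{equation}\label{eq:lp}
\begin{aligned}
\text{minimize}\quad&\sum_{y,x,w}w\,z(y,x,w)\log^+\frac w{P(x)}\\
\text{subject to}\quad&z\ge0,\qquad\sum_{x,w}z(y,x,w)\le1\quad\text{for every }y,\\
&\Big(\sum_ww\,z(y,x,w)\Big)_{x,y}\in\cC(P,Q_1,\ldots,Q_m),
\end{aligned}
\end{equation}
with each logarithm rounded up to a rational by at most $\eps/3$. The constraints imply $\sum z\le B$, so Lemma~\ref{lem:lp} applies.

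For the lower bound, take an optimal coupling $\pi$, with feature marginal $R$. Let $w(y)$ be $R(y)$ rounded up to the grid, and set $z(y,x,w(y))=\pi(x,y)/w(y)$. This is feasible. Whenever $\pi(x,y)>0$, the inequality $\pi(x,y)\le\min\{P(x),R(y)\}$ gives
\[
\log^+\frac{w(y)}{P(x)}\le\log\frac{R(y)}{\pi(x,y)}+\frac\eps3+\frac1{BP(x)}.
\]
Averaging over $\pi$ shows that $v\le H^*+\eps$.

For the upper bound, let $z$ solve \eqref{eq:lp}. Let $(\tilde Y,\tilde X,W)$ have distribution $w\,z(y,x,w)$, and now let $R$ be the distribution of $\tilde Y$. Output the sorted coupling of $P$ and $R$. We have
\[
1+\frac{R(\tilde Y)}{P(\tilde X)}\le\max\Big\{1,\frac W{P(\tilde X)}\Big\}\Big(1+\frac{R(\tilde Y)}W\Big),
\qquad
\mathbb E\frac{R(\tilde Y)}W=\sum_yR(y)\sum_{x,w}z(y,x,w)\le1.
\]
Theorem~\ref{thm:sorted} and Jensen's inequality give $H(X|Y)\le v+\log2$.
\end{proof}

\section{MCEC within Any Accuracy}

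\subsection{A list of couplings that serves every class distribution}

In running times, $r$ is understood to be at least $16$.

\begin{theorem}\label{thm:list}
For every $\eps>0$ there is a constant $c(\eps)$ with the following property. Given $Q_1,\ldots,Q_m$ and $r$, one can compute in deterministic time
\begin{equation}\label{eq:time}
n^{O(1)}\,r^{c(\eps)(\log\log r)^{3/2}}
\end{equation}
a list $\mathcal L\subseteq\cC(Q_1,\ldots,Q_m)$ such that every distribution $P$ with at most $r$ atoms satisfies
\[
\min_{R\in\mathcal L}H^*(P\Vert R)\le H^*(P\Vert Q_1,\ldots,Q_m)+\eps.
\]
\end{theorem}

We prove this in Appendix~\ref{app:list}.

\begin{corollary}\label{cor:scheme}
Fix $\eps>0$.
\begin{enumerate}
\item A coupling with $H(X|Y)\le H^*+\eps$ can be computed in time of the form \eqref{eq:time}.
\item Given $P_1,\ldots,P_k,Q_1,\ldots,Q_m$, a coupling that minimizes $H(X_1,\ldots,X_k|Y)$ within $\eps$ can be computed in time $n^{O_\eps((\log\log n)^{3/2})}$.
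\end{enumerate}
\end{corollary}

\begin{proof}
Once the distribution $R$ of $Y$ is fixed, the conditional entropy and the joint entropy differ by the constant $H(R)$. For the first claim, apply Wang's scheme to $(P,R)$ for each $R\in\mathcal L$ and return the best result. Use accuracy $\eps/4$ for the list, for the scheme, and for evaluating entropies.

For the second claim, concavity gives an optimal coupling with at most $n$ atoms. Let $P$ be its marginal on $(X_1,\ldots,X_k)$. The list for $r=n$ contains a near-optimal $R$ for this unknown $P$. Apply Wang's scheme to $(P_1,\ldots,P_k,R)$ for each $R$ in the list.
\end{proof}

The time \eqref{eq:time} is polynomial whenever $\log r=O(\log n/(\log\log n)^{3/2})$, whatever the number and the alphabets of the features. It also follows that no fixed additive gap is NP-hard for MCEC, unless every problem in NP can be solved in time $n^{O((\log\log n)^{3/2})}$.

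\subsection{The algorithm}

The quantity $H^*(P\Vert R)$ is not monotone under majorization: it vanishes at $R=P$ and can be positive for a flatter $R$. The algorithm isolates the tuples whose exact masses matter, and shows that on all other tuples flatness is enough. Put $L\approx2\log_2r$.

\begin{enumerate}
\item (Reduction.) Hash the nearly deterministic features into buckets and merge very small symbols. This leaves $L^{O(1)}$ features. Either the optimum is almost zero, or their total entropy is $O(L)$.
\item (Centers.) Guess a constant number of tuples, called centers, and divide the features into a constant number of groups. For a suitable guess, almost all of the optimal mass either lies within Hamming distance one of a center, or takes an unlikely value in at least two groups.
\item (Dynamic program.) Combine the features of each group along a balanced tree. Near the centers, record the spectrum. Elsewhere, record $\phi$ at $O_\eps(L\sqrt{\log L})$ points. By Theorem~\ref{thm:merge}, the resulting deficits add. Each is charged to the entropy of the features below its node, which keeps the sum small.
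\item (Reshaping.) Arrange the unlikely values of each group in blocks of nearly equal probability. The modular sum of the positions in two blocks can be given any distribution without changing the marginals. This turns a sufficiently flat coupling into one whose atoms can replace those of the optimum.
\end{enumerate}

\subsection{Independent features}

The independent minimum entropy coupling (IMEC) problem of \cite{lca} fixes $Y\sim Q_1\otimes\cdots\otimes Q_m$. Its couplings cannot be sparse, but a small decision tree suffices to describe a good one.

\begin{proposition}\label{prop:imec}
IMEC can be solved within $\eps$ in time $2^{\widetilde O(\eps^{-2})}n^{O(1)}$. The output is a decision tree on $Y$ with a distribution of $X$ at each leaf.
\end{proposition}

\begin{proof}
Put $s=\eps/(2r)$. Let $Z$ be the shortest prefix of $Y$ with probability at most $s$, or all of $Y$ if there is none. At each length, fewer than $1/s$ prefixes have probability above $s$. Hence $Z$ takes at most $n/s$ values, and they can be enumerated. By Proposition~\ref{prop:basic}(4), replacing $Y$ by $Z$ costs at most $\eps/2$. Couple $X$ and $Z$ by Wang's scheme with accuracy $\eps/2$, and draw the remaining features independently.
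\end{proof}

\section{Conclusion and Limitations}\label{sec:limits}

Neither the exponential running time nor the growing gap in \cite{lca} is inherent in MCEC. Three limitations remain.

\smallskip
\noindent\textbf{Strictly polynomial time.} When $r$ is a fixed power of $n$, the bound \eqref{eq:time} is slightly superpolynomial. The factor $(\log\log r)^{3/2}$ comes from the precision and the depth of the dynamic program. We do not know whether it can be removed.

\smallskip
\noindent\textbf{Dependence on the accuracy.} Our constant $c(\eps)$ has tower-type growth, because of the iteration in Lemma~\ref{lem:centers}. Theorem~\ref{thm:list} is therefore a complexity result and not a practical method. Under the exponential time hypothesis, polynomial dependence on $1/\eps$ is impossible even for $m=1$ \cite[Theorem 1.2]{wang}.

\smallskip
\noindent\textbf{Prediction.} Our guarantees concern the objective \eqref{eq:mcec}. They do not bound the error of the resulting predictor under the true joint distribution. In particular, a sparse coupling leaves the prediction undetermined outside its support.

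\appendices

\section{Proofs of the Comparison Results}\label{app:tools}

\subsection{Proof of Theorem~\ref{thm:sorted}}

By homogeneity, assume $|p|=|q|=1$. Let $p_t,q_t$ be the sizes of the atoms covering $t\in[0,1]$. Both are nonincreasing in $t$. Let the $j$th intersection have length $\ell_j>0$ and lie in atoms of sizes $p_j,q_j$. Put $u_j=p_jq_j/(p_j+q_j)$.

Each intersection is the last one in an atom of $p$ or in an atom of $q$. If it is the last one in the $p$-interval $I$, then $q_t\ge q_j$ on $I$, so
\[
u_j\le\int_I\frac{q_t}{p_t+q_t}\,dt.
\]
The symmetric bound holds for a $q$-interval. Each interval is used at most once, and the two integrands add to one. Hence $\sum_ju_j\le1$. Gibbs' inequality gives
\[
H_{\pi^\downarrow}=\sum_j\ell_j\log\frac{q_j}{\ell_j}\le\sum_j\ell_j\log\frac{q_j}{u_j}=\int_0^1\log\Big(1+\frac{q_t}{p_t}\Big)dt.
\]
The integrand is a convex function of $\log q_t-\log p_t$. The monotone coupling minimizes such a cost among all couplings. \qed

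\subsection{Proof of Proposition~\ref{prop:basic}}

\begin{enumerate}
\item Compose the two optimal plans into a Markov chain $X-Z-Y$, and use $H(X|Y)\le H(X|Z)+H(Z|Y)$. The marginal of $Z$ is at most $q$, so the first term contributes at most $H^*(p\Vert q)$.
\item Scale the corresponding column of $\pi$, or split it proportionally.
\item Let $B$ indicate the summand. Use $H(X|Y,B)\le H(X|Y)\le H(X|Y,B)+H(B|Y)$, together with $\mu h_{\mathsf b}(\eta/\mu)\le h_{\mathsf b}(\eta)$ for $\eta\le\mu\le1$.
\item Remove the affected columns of an optimal plan, and let $p'$ be their row sums. By Theorem~\ref{thm:sorted}, coupling $p'$ to the new atoms costs at most $\sum_xp'(x)\log(1+s/p'(x))\le rs$.
\item Couple $R-q$ arbitrarily to the unused part of $P$, and apply item 3. \qed
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:stable}}

The shifted grid separates $u$ and $w$ with probability at most $|\log(w/u)|/\gamma$, and $[w]_t/[u]_t\le2w/u$. Therefore
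\[
\rho(u,w)\le\log(1+2w/u)\min\{1,|\log(w/u)|/\gamma\}.
\]
This gives the first bound in \eqref{eq:rho}. The second follows by treating $|\log(w/u)|\le1$ and $|\log(w/u)|>1$ separately. For the third, use the second if $w\ge u/2$ and the first otherwise.

If $|p|>|q|$, pad $q$ to mass $|p|$ with very small atoms. By \eqref{eq:rho}, the extra transport cost tends to zero with their size. By Proposition~\ref{prop:basic}(2), they can be deleted afterwards. We may thus assume $|p|=|q|$.

Put $\cT=\cT(\alpha_p,\alpha_q)$, and fix a shift $t$ for which the $\rho_t$-transport cost is at most $\cT$. Group the atoms by their rounded size $s$. Let $a_s,b_s$ be the masses of $p,q$ in group $s$, and let $n_s$ be the smaller of their numbers of atoms there. Pair $n_s$ atoms of $p$ with $n_s$ atoms of $q$, and put mass $s$ on each pair. This partial plan has zero conditional entropy. Let $p',q'$ be the remaining vectors. Their group masses are $a_s-n_ss$ and $b_s-n_ss$, and
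\[
\sum_s\big(\min\{a_s,b_s\}-n_ss\big)\le(e^\gamma-1)\sum_sn_ss\le2\gamma.
\]

By the triangle inequality for $\rho_t$, mass that enters and leaves a group can be rerouted directly. So $(a-b)_+$ can be transported to $(b-a)_+$ at cost at most $\cT$, and this transport only joins different groups. Coupling the rest within groups gives $\pi'\in\cC(p',q')$ with
\[
\sum_{x,y}\pi'(x,y)\log\Big(1+\frac{[q(y)]_t}{[p(x)]_t}\Big)\le\cT+2\gamma\log2.
\]
Each ratio $p'(x)/p(x)$ or $q'(y)/q(y)$ is either one or at most $\gamma$. Also,
\[
1+\frac{q'(y)}{p'(x)}\le e^\gamma\frac{p(x)}{p'(x)}\Big(1+\frac{[q(y)]_t}{[p(x)]_t}\Big).
\]
Theorem~\ref{thm:sorted} now gives $H^*(p'\Vert q')\le\cT+O(\gamma)+\gamma\log(1/\gamma)$. Adding the partial plan costs at most $h_{\mathsf b}(\gamma)$, by Proposition~\ref{prop:basic}(3). \qed

\subsection{Proof of Theorem~\ref{thm:merge}}

Let $V=T\vee S$, and write $V_g=V\circ g$ for a permutation $g$. Choose independent random permutations $g,g'$ with $\mathbb EV_g=T$ and $\mathbb EV_{g'}=S$. Then
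\[
\Gamma(a,a'):=\mathbb E\big[V_g(a)\mathbf 1\{g(a)=g'(a')\}\big]
\]
is a coupling of $T$ and $S$.

Write $R(a,y)=T(a)\kappa(y|a)$, and put $R_g(a,y)=V_g(a)\kappa(y|a)$. Then $R=\mathbb ER_g$, and $R'$ is the expectation of $R_g$ with its rows permuted by $g'^{-1}g$. By concavity, both $\phi_R$ and $\phi_{R'}$ are at least $\mathbb E\phi_{R_g}$. By \eqref{eq:phi} and the chain rule,
\[
d(R\Vert R')\le\int_0^1(\phi_R-\mathbb E\phi_{R_g})\frac{ds}s=H(R)-\mathbb EH(R_g)=H(T)-H(V)=d.
\]
This proves item 1.

Next, $\mathbb E\sum_aV_g(a)\log(V_g(a)/T(a))=d$. Pinsker's inequality therefore gives $\mathbb E\|V_g-T\|_1\le\sqrt{2d}$. For fixed $g,g'$, at most $|\mathcal H|$ indices $a$ contribute to the mass in item 2. Those with $V_g(a)\le2\delta$ contribute at most $2\delta|\mathcal H|$. The others have $V_g(a)>2T(a)$, so they contribute at most $2\sum_a(V_g-T)_+(a)=\|V_g-T\|_1$. This proves item 2.

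Finally, transport mass $V_g(a)$ from the point $T(a)$ to the point $V_g(a)$, and average over $g$. This takes $\alpha_T$ to $\alpha_V$. Since $v\log^+(u/v)\le(u-v)_+$,
\[
\mathbb E\sum_aV_g(a)\Big|\log\frac{V_g(a)}{T(a)}\Big|\le d+\mathbb E\|V_g-T\|_1\le d+\sqrt{2d}.
\]
The last claim follows from \eqref{eq:rho}. \qed

\section{Proof of Theorem~\ref{thm:list}}\label{app:list}

Let $\gamma$ be a sufficiently small negative power of two. Let $L$ be the least integer with $2^{L/2}\ge r$ and $L\ge L_0(\gamma)$, where $L_0(\gamma)$ is sufficiently large. Set
\[
K=\gamma^{-1},\quad M=\gamma^{-2},\quad b=M^M,\qquad
\theta=2^{-L},\quad\xi=L^{-12},\quad\lambda=\frac{\gamma^5}{L\log L}.
\]
Constants in $O(\cdot)$ are absolute, and those in $O_\gamma(\cdot)$ may depend on $\gamma$. A term $o(1)$ tends to zero as $L\to\infty$ for fixed $\gamma$, uniformly over instances. For example, $r\theta=o(1)$.

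We obtain error $O(\gamma\log(1/\gamma))+o(1)$ in time $n^{O(1)}2^{O_\gamma(L\log^{3/2}L)}$. Choosing $\gamma$ and then $L_0$ proves the theorem. To \emph{guess} an object means to try all its possible values. The distribution $P$ is used only in the analysis.

\subsection{Reduction to few features}\label{app:reduce}

We use the following \emph{sparsification at level $s$}. Given a vector on a product of alphabets with $N'$ symbols in total, keep its atoms larger than $s$. Replace the remainder by a vertex of the polytope of vectors that are supported within it, have the same one-dimensional marginals, and have entries in $[0,s]$. At most $N'$ entries of a vertex lie strictly between $0$ and $s$. The result therefore has at most $1/s+N'$ atoms. Its function $\phi$ is unchanged on $[s,\infty)$.

Name a most likely symbol of each feature $0$, and let $q_i=1-Q_i(0)$. If $\sum_iq_i\ge L$, all atoms of the product coupling are at most $e^{-L}\le\theta$. Lemma~\ref{lem:lp}, with $R=\theta z$ and $B=1/\theta$, then finds a sparse coupling $R$ whose atoms are at most $\theta$. Proposition~\ref{prop:basic}(4) gives $H^*(P\Vert R)\le r\theta$, and we are done. Assume from now on that $\sum_iq_i<L$.

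We form reduced features in which each symbol $a$ has a \emph{capacity} $C_i(a)$.
\begin{itemize}
\item The features with $q_i\ge L^{-2}$ are kept, with capacities $Q_i$. There are at most $L^3$ of them.
\item The other features are sent to $L^8$ buckets by a hash function, guessed from a universal family of size polynomial in $m$ and $L$ \cite{cw}. Each bucket becomes one feature. It has a symbol $(i,a)$ of capacity $Q_i(a)$ for each member $i$ and each $a\ne0$, meaning that $Y_i=a$ and all other members are $0$. It also has a symbol $0$ of capacity one, meaning that all members are $0$.
\item In each resulting feature, symbols of capacity below $\theta$ are merged into symbols of capacity in $[\theta,2\theta)$, with at most one smaller remainder. A merged symbol containing $0$ is named $0$.
\end{itemize}
There are now $m'\le2L^8$ features. Their nonzero symbols have total capacity less than $L$, so the total number of symbols is $N'\le L/\theta+2m'$. A \emph{packing} is a vector on the reduced tuples whose $i$th marginal is at most $C_i$ for every $i$.

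\begin{lemma}\label{lem:reduce}
\begin{enumerate}
\item From a packing $R$ with $|R|\ge1-4L^{-2}$, one can compute in polynomial time a coupling $R'\in\cC(Q_1,\ldots,Q_m)$, independent of $P$, with $H^*(P\Vert R')\le H^*(P\Vert R)+o(1)$.
\item For some hash function there is a packing $R^*$ with $|R^*|\ge1-3L^{-2}$ and $H^*(P\Vert R^*)\le H^*+o(1)$. It has at most $\theta^{-2}$ atoms, all multiples of $\theta^3$.
\item For this hash function, either some packing of mass $|R^*|$ has all atoms at most $\theta$, or the reduced features $Y\sim R^*/|R^*|$ satisfy
\begin{equation}\label{eq:budget}
\sum_{i=1}^{m'}H(Y_i)\le27L.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
1) Undo each merge by filling the original symbols in order. This splits at most one atom per original symbol. Decode the buckets, and multiply the vector by $1-L^{-2}$. Its mass is now at most $Q_i(0)$ for each hashed feature, so all its marginals are at most the $Q_i$. Complete it by a quantile coupling of the unused marginals, which have mass $O(L^{-2})$. Apply Proposition~\ref{prop:basic}(2) and (5), using $\log r\le L$.

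2) Take an optimal distribution of the original features. The expected number of nonzero coordinates is less than $L$, so this number exceeds $L^3$ with probability at most $L^{-2}$. When it does not, a random hash function sends two of these coordinates to one bucket with probability at most $L^{-2}$. For some hash function, deleting the tuples with such a collision thus loses mass at most $2L^{-2}$. The remaining tuples are encoded injectively by the buckets.

Merging symbols replaces some atoms by atoms of size at most $2\theta$. So does sparsification at level $2\theta$, which leaves at most $\theta^{-2}$ atoms. Round these down to multiples of $\theta^3$, losing mass at most $\theta$. By Proposition~\ref{prop:basic}(2) and (4), the total increase in cost is at most $4r\theta$.

3) Put $\Lambda=\log\theta^{-3}\le3L$. The self-information of each $Y_i$ lies in $[0,\Lambda]$. If \eqref{eq:budget} fails, the features can therefore be split into two sets, each with entropy sum at least $4\Lambda$.

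Give each set its product distribution. If its entropy sum is $h$, its self-information has mean $h$ and variance at most $\Lambda h$. By Chebyshev's inequality, it is below $\Lambda$ with probability at most $\Lambda h/(h-\Lambda)^2\le4/9$. Couple the two sets so that these two events are disjoint. Every joint atom is then at most $e^{-\Lambda}\le\theta$. Multiply the result by $|R^*|$.
\end{proof}

For each hash function, the algorithm uses Lemma~\ref{lem:lp} to look for a packing of mass at least $1-3L^{-2}$ whose atoms are at most $\theta$. If there is one, item 1 yields a coupling of cost $o(1)$, and we are done. We may therefore fix $R^*$ as in item 2 and assume \eqref{eq:budget}.

\subsection{Centers}

A \emph{coloring} partitions the reduced features into $K$ sets, called colors. A subscript $A$ denotes projection or marginalization onto the set of features $A$. For each $J$, fix a $J$-wise independent family of uniform colorings of size $L^{O(J)}$, for example one given by polynomials over a field of characteristic two. Distances between tuples are Hamming distances.

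\begin{lemma}\label{lem:centers}
There is $J=J(\gamma)$ for which the following objects exist: a set $\cZ$ of at most $J$ tuples, each having at most $J$ nonzero symbols of capacity below $1/J$, and a coloring in the $J$-wise independent family. They have the following property. Write $R^*=E^*+F^*$, where $E^*$ is the restriction of $R^*$ to the tuples within distance one of $\cZ$, and put
\[
\delta=\frac{\gamma^2}{b^2+|\cZ|}.
\]
Then, except on a set of $F^*$-mass at most $3\gamma$, every $y$ has two colors $A$ with $F^*_A(y_A)\le\delta$.
\end{lemma}

\begin{proof}
We first treat an arbitrary $\delta\in(0,1)$. Choose $k$ with $(1-1/K)^{k-1}\le\delta/(4K)$. Among the tuples whose ball of radius $k$ has $R^*$-mass at least $\delta/2$, take a maximal family with pairwise distances greater than $2k$. It has at most $2/\delta$ members.

For a member $c$, call a pair $(i,a)$ with $a\ne c_i$ \emph{popular} if the tuples within distance $3k$ of $c$ that have $y_i=a$ carry mass at least $\delta/2$. There are at most $6k/\delta$ popular pairs. Let $\cZ(\delta)$ consist of all tuples obtained from a member by substituting any set of its popular pairs at distinct coordinates. Its size is bounded in terms of $\delta$ and $K$.

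If $C_i(c_i)<\delta/4$, then at least half of the mass within distance $k$ of $c$ differs from $c$ at $i$. So there are at most $2k$ such coordinates. Popular symbols have capacity at least $\delta/2$. Hence each tuple in $\cZ(\delta)$ has at most $2k$ symbols of capacity below $\delta/4$.

\emph{Claim.} Let $y$ have distance at least two from every tuple in $\cZ(\delta)$. With probability at least $1-2/K$, a $(k+1)$-wise independent coloring has two colors $A$ with $R^*_A(y_A)\le\delta$.

Suppose first that the ball of radius $k$ about $y$ has mass at least $\delta/2$. Then $y$ is within distance $2k$ of a member $c$. It differs from $c$ by at least two unpopular pairs, at coordinates $i,i'$, since substituting its popular pairs into $c$ gives a tuple of $\cZ(\delta)$. With probability $1-1/K$, the colors of $i$ and $i'$ are different. Condition on these two colors, and let $A$ be either of them.

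The tuples within distance $k$ of $y$ that agree with $y$ on $A$ have mass below $\delta/2$, by unpopularity. A more distant tuple differs from $y$ in at least $k-1$ coordinates other than $i,i'$. It therefore agrees with $y$ on $A$ with probability at most $\delta/(4K)$. By Markov's inequality, the distant tuples contribute more than $\delta/2$ to $R^*_A(y_A)$ with probability at most $1/(2K)$. A union bound proves the claim in this case. If the ball about $y$ has mass below $\delta/2$, apply the same estimate to any two fixed colors.

It remains to make $\delta$ small compared with the number of centers. Define
\[
\cZ_0=\emptyset,\qquad\delta_t=\frac{\gamma^2}{b^2+|\cZ_t|},\qquad\cZ_{t+1}=\cZ_t\cup\cZ(\delta_t).
\]
For some $t<K$, the tuples within distance one of $\cZ_{t+1}$ but not of $\cZ_t$ have mass at most $1/K$. Take $\cZ=\cZ_t$. The claim applies with $\delta_t$ to the rest of $F^*$, so for some coloring the exceptional mass is at most $3/K$. Finally, $F^*_A\le R^*_A$, and all the sets and radii used, as well as the numbers $1/\delta_t$, are bounded in terms of $\gamma$.
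\end{proof}

We call the elements of $\cZ$ \emph{centers}. At most $JL$ nonzero symbols have capacity at least $1/J$, so there are at most $2^{JL}(N'+1)^J$ possible centers. Guessing $\cZ$ and the coloring takes $2^{O_\gamma(L)}$ trials.

\subsection{The dynamic program}

A \emph{spoke} is a tuple at distance exactly one from $\cZ$. Assign each spoke by a fixed rule to one adjacent center $c$. Write it as $(c,i,a)$ if it is obtained by changing $c_i$ to $a$. Guess
\[
\sigma=|F^*|,\qquad e_c=R^*(c),\qquad\mu_c=e_c+\sum_{i,a}R^*(c,i,a)\quad(c\in\cZ).
\]
These are multiples of $\theta^3$ with $\sigma+\sum_c\mu_c\le1$, so there are $2^{O_\gamma(L)}$ guesses.

An \emph{option} for feature $i$ consists of masses $e(c,i,a)$ for its spokes and a vector $S_i$ of mass $\sigma$ on its alphabet. All entries are multiples of $\theta^3$ in $[0,1]$. With $e_{c,i}=\sum_ae(c,i,a)$, we require for every symbol $a$ that
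\begin{equation}\label{eq:option}
S_i(a)+\sum_ce(c,i,a)+\sum_{c:\,c_i=a}(\mu_c-e_{c,i})\le C_i(a).
\end{equation}
Options for all features, together with the masses $e_c$, define a vector $E$ on the centers and spokes. Suppose that
\begin{equation}\label{eq:consistent}
e_c+\sum_ie_{c,i}=\mu_c\quad\text{for all }c\in\cZ.
\end{equation}
Then the last two terms of \eqref{eq:option} are the $i$th marginal of $E$. Hence $E+G$ is a packing whenever $G$ has marginals at most $S_i$. The packing $R^*$ supplies the \emph{true options}, for which $S_i=F^*_i$.

Let $\cW$ consist of the numbers $\theta^3(1+\gamma^2)^j$, $j\ge0$, up to the first that is at least one. Thus $|\cW|=O_\gamma(L)$. The \emph{size class} of a number in $[\theta^3,1]$ is that number rounded up to $\cW$.

\begin{lemma}\label{lem:dp}
In time $n^{O(1)}2^{O_\gamma(L\log^{3/2}L)}$ one can compute a table for each color $A$. Each entry consists of options for the features in $A$ and a coupling $F_A$ of their vectors $S_i$ with at most $\theta^{-4}$ atoms. If the guesses are correct, some choice of one entry per color satisfies \eqref{eq:consistent} and
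\[
\cT(\alpha_{E^*},\alpha_E)\le2\gamma+o(1),\qquad\sum_Ad(F^*_A\Vert F_A)\le\gamma^4.
\]
\end{lemma}

\begin{proof}
If $\sigma=0$, omit everything concerning $S_i$ and $F_A$. For an empty color, $F_A$ puts mass $\sigma$ on the empty tuple.

\emph{Interpolation.} Choose rationals $\sigma=s_0>\cdots>s_D=\theta^3$ such that $t_j=\log(\sigma/s_j)$ satisfies
\[
\Delta_j:=t_{j+1}-t_j\le\sqrt{\lambda t_j}+\xi\le1,
\]
with every step but the last at least half of $\sqrt{\lambda t_j}+\xi$. After the first step, $t_j$ grows by a factor of at least $3/2$ while it is below $\lambda$. From then on, $\sqrt{t_j}$ grows by $\Omega(\sqrt\lambda)$ per step. Hence
\[
D=O\big(\sqrt{L/\lambda}+\log L\big)=O_\gamma\big(L\sqrt{\log L}\big).
\]

Suppose that $|V|=|F|=\sigma$, that $V$ has at most $\theta^{-2}$ atoms, and that $\phi_F(s_j)\ge\phi_V(s_j)-\eta$ for all $j$. We claim that
\begin{equation}\label{eq:interp}
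d(V\Vert F)\le4\lambda\sum_aV(a)\log\frac\sigma{V(a)}+O(L\eta+\xi+\theta).
\end{equation}
On $[\theta^3,\sigma]$, concavity shows that $\phi_F+\eta$ is at least the piecewise linear interpolant of $\phi_V$. An atom of $V$ of size $w\in[s_{j+1},s_j]$ causes an interpolation error only on that interval, of at most $s_j-s_{j+1}\le2w\Delta_j$. The integral of this error against $ds/s$ is at most
\[
2w\Delta_j^2\le4w\big(\lambda\log(\sigma/w)+\xi^2\big).
\]
Atoms below $\theta^3$ cause no interpolation error. The range $s<\theta^3$ contributes at most $\theta$, since $\phi_V(s)\le s\theta^{-2}$. The range $s>\sigma$ contributes nothing. This proves \eqref{eq:interp}.

\emph{One feature.} For feature $i$, loop over the values of $(e_{c,i})_c$. Condition \eqref{eq:option} is then separate for each symbol $a$, and leaves $2^{O_\gamma(L)}$ choices of $S_i(a)$ and $(e(c,i,a))_c$. Combine the symbols along a balanced binary tree, which has depth $O(L)$. For a partial choice, record
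\begin{itemize}
\item exactly: the mass of $S_i$, and the spoke mass of each center;
\item rounded down to zero or a power of $1+\xi$: the spoke mass in each size class, and each $\phi_{S_i}(s_j)$.
\end{itemize}
All these quantities are sums over symbols. Discard choices with an exact sum above one, and at each node keep one choice per record. Nonzero sums are at least $\theta^3$, so the number of records is
\[
2^{O_\gamma(L)}(L/\xi)^{O(D+|\cW|)}=2^{O_\gamma(L\log^{3/2}L)}.
\]
At the root, keep the choices whose exact sums are $\sigma$ and $(e_{c,i})_c$.

By induction, at height $h$ some surviving choice has the true exact sums, and has the other sums correct within a factor $(1+\xi)^h$. Thus some surviving option has the true $(e_{c,i})_c$, and has the other sums correct within a factor $1+O(L\xi)$.

\emph{One color.} Combine the features of the color along a balanced binary tree, which has depth $O(\log L)$. At a node, consider every pair of entries of its children and every vector $\tau\in(\xi\mathbb Z\cap[0,1])^{D+1}$. Look for a coupling $F$ of the two stored vectors such that $\phi_F(s_j)\ge\tau_j$ for all $j$. This is a linear program of size $2^{O(L)}$, since $\phi_F(s_j)$ is a sum of minima of linear functions.

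If it is feasible, sparsify $F$ at level $\theta^3$ with respect to the individual features. This preserves the constraints on $\phi_F$ and the marginals $S_i$, and leaves at most $\theta^{-4}$ atoms. Record $\tau$, the exact spoke mass of each center, and the rounded spoke mass in each size class. Discard entries with a spoke mass above one, and keep one entry per record. The number of records is bounded as before. Bit lengths grow by a factor $2^{O(L)}$ per level, hence by $2^{O(L\log L)}$ in all, which is within the time bound.

\emph{Error.} Identify a node $v$ with its set of features. We select an entry with vector $F_v$ at each node, starting from the options found above. Let $v$ have children $v_1,v_2$. Two applications of Theorem~\ref{thm:merge} to $F^*_v$ give a coupling $R'$ of $F_{v_1},F_{v_2}$ with
\[
d(F^*_v\Vert R')\le d(F^*_{v_1}\Vert F_{v_1})+d(F^*_{v_2}\Vert F_{v_2}).
\]
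Let $\tau_j$ be $\phi_{R'}(s_j)$ rounded down to a multiple of $\xi$. The corresponding program is feasible. Select the surviving entry with the resulting record.

For $V=F^*_v\vee R'$, inequality \eqref{eq:interp} applies to $V$ and $F_v$ with $\eta=\xi$, and $d(F^*_v\Vert V)=d(F^*_v\Vert R')$. Since $V$ majorizes $F^*_v$,
\[
\sum_aV(a)\log\frac\sigma{V(a)}\le\sigma H\big(Y_v\,\big|\,Y\in\mathrm{supp}(F^*)\big)\le H(Y_v)\le\sum_{i\in v}H(Y_i).
\]
The deficit at $v$ therefore exceeds the sum of the deficits at its children by at most
\[
4\lambda\sum_{i\in v}H(Y_i)+O(L^2\xi+\theta).
\]
The same expression bounds the deficit at a leaf, by \eqref{eq:interp} with $V=F^*_i$ and $\eta=O(L\xi)$. Each feature belongs to $O(\log L)$ nodes, and there are $O(L^8)$ nodes. By \eqref{eq:budget}, the total deficit is $O(\lambda L\log L)+o(1)=O(\gamma^5)+o(1)\le\gamma^4$.

The selected entries have the true spoke mass for each center, which gives \eqref{eq:consistent}. Their masses in the size classes are correct within a factor $1+O(L\xi)$. By \eqref{eq:rho}, transport within a size class costs at most $2\gamma$ per unit. The remaining mass is $O(L\xi)$, and it costs $O(L)$ per unit because all sizes lie in $[\theta^3,1]$.
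\end{proof}

\subsection{Reshaping}

We first show that a random atom size can be imitated by $b$ equally likely sizes with the same mean.

\begin{lemma}\label{lem:quant}
Let $\Omega\ge0$ take finitely many values and have mean $\bar w$. Let $\alpha$ put mass $w\Pr(\Omega=w)$ at each $w>0$. One can compute $u_0,\ldots,u_{b-1}\ge0$ with average $\bar w$ such that the measure $\beta$ with mass $u_j/b$ at each $u_j$ satisfies $\cT(\alpha,\beta)\le O(\gamma)\bar w$.
\end{lemma}

\begin{proof}
The cost $\rho$ depends only on the ratio of its arguments, so assume $\bar w=1$. Let $\omega(t)$, $0<t\le1$, be the nonincreasing quantile function of $\Omega$. For some $\ell\in\{1,M^{-1},\ldots,M^{1-M}\}$,
\[
\int_{\ell/M}^\ell\omega\le\frac1M.
\]
Let $u(t)$ be obtained by averaging $\omega$ on consecutive intervals of length $\ell$. Since $1/\ell$ divides $b$, this defines the $u_j$. Transport the mass $\omega(t)dt$ from $\omega(t)$ to $u(t)$. We bound the cost by \eqref{eq:rho}, using $u\le1/\ell$.
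\begin{itemize}
\item On $(0,\ell/M]$, it is at most $\int2u\le2/M$.
\item On $(\ell/M,\ell]$, use $\log(1+x)\le\sqrt x$ and the Cauchy--Schwarz inequality. The cost is at most $\int\sqrt{2u\omega}\le\sqrt{2/M}$.
\item On $(\ell,1]$, monotonicity gives $\int|\omega-u|\le\ell\,\omega(\ell)\le2/M$. The cost is at most $8/(\gamma M)$.
\end{itemize}
Each bound is $O(\gamma)$.
\end{proof}

The algorithm now tries every choice of one table entry per color that satisfies \eqref{eq:consistent}, and performs three steps.

\emph{Step 1: blocks.} Call an atom of $F_A$ \emph{heavy} if it is among the $b^2$ largest or is the projection of a center. The other atoms are at most $b^{-2}$. Sort them, pad them with dummy zero entries, and cut them into consecutive \emph{blocks} of length $b$. Let $\bar F_A$ be $F_A$ averaged on each block. The differences within the blocks telescope, so
\begin{equation}\label{eq:block}
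\|\bar F_A-F_A\|_1\le1/b.
\end{equation}
A \emph{box} is a product of $K$ factors, one per color, each a heavy atom or a block. It is \emph{good} if at least two factors are blocks, and \emph{bad} otherwise.

\emph{Step 2: a linear program.} Guess a measure $\zeta$ on $\cW$ whose entries are multiples of $\xi$ in $[0,1]$. Look for $z(y,w)\ge0$, where $y$ ranges over the union of the boxes and $w\in\cW$, subject to the following conditions.
\begin{itemize}
\item Each $z(\cdot,w)$ is constant on every box.
\item $\sum_wz(y,w)\le1$ for every $y$, and $\sum_yw\,z(y,w)=\zeta(w)$ for every $w$.
\item The vector $W(y):=\sum_ww\,z(y,w)$ has $W_A\le\bar F_A$ for every color $A$.
\item The bad boxes have $W$-mass at most $7\gamma$.
\end{itemize}
This program has size $2^{O_\gamma(L)}$, and there are $2^{O_\gamma(L\log L)}$ guesses.

\emph{Step 3: rounding.} On a good box, let $\Omega$ equal $w$ with probability $z(y,w)$, and zero with the remaining probability. Take $u_0,\ldots,u_{b-1}$ from Lemma~\ref{lem:quant}. Number the positions of each block by $\mathbb Z_b$. Set $W'(y)=u_j$, where $j$ is the sum modulo $b$ of the positions of $y$ in its blocks. If one coordinate is fixed, another block still makes $j$ uniform. So $W'$ and $W$ have the same color marginals on the box. On bad boxes, put $W'=W$.

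For each color, couple $\bar F_A$ and $F_A$ maximally within each block, and leave the heavy atoms fixed. Pass the coordinates of $W'$ independently through the resulting channels, and call the output $G$. Then $G_A\le F_A$, so $G$ uses no dummy entries and $R=E+G$ is a packing. If $|R|\ge1-4L^{-2}$, convert it by Lemma~\ref{lem:reduce}(1) and add the result to $\mathcal L$.

All guesses and computations together take time $n^{O(1)}2^{O_\gamma(L\log^{3/2}L)}$.

\subsection{One of the candidates is near-optimal}

Take the correct guesses and the entries selected in Lemma~\ref{lem:dp}.

\emph{Feasibility of Step 2.} Put $d_A=d(F^*_A\Vert\bar F_A)$. Averaging does not increase the deficit, so $\sum_Ad_A\le\gamma^4$. Apply Theorem~\ref{thm:merge} to $F^*$, one color at a time. This gives a coupling $W_0$ of the vectors $\bar F_A$ with $d(F^*\Vert W_0)\le\gamma^4$.

A tuple of $F^*$ can reach a bad box only if it is exceptional in Lemma~\ref{lem:centers}, or if a projection of mass at most $\delta$ is sent to a heavy atom. By Theorem~\ref{thm:merge}(2), the bad boxes have $W_0$-mass at most
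\[
3\gamma+\sum_A\Big(2\delta(b^2+|\cZ|)+\sqrt{2d_A}\Big)\le3\gamma+2\gamma+\sqrt2\,\gamma\le7\gamma.
\]

Let $V=F^*\vee W_0$, and write $W_0(y)=\sum_a\Pi(y,a)V(a)$ with $\Pi$ doubly stochastic. Discard the atoms of $V$ below $\theta^3$. Since $V$ has at most $\theta^{-2}$ atoms, their mass is at most $\theta$. Put
\[
z(y,w)=\sum_{a:\,V(a)\text{ has size class }w}\Pi(y,a)\frac{V(a)}w.
\]
Then $\sum_wz(y,w)\le1$ and $\sum_ww\,z(y,w)\le W_0(y)$. Scale each $z(\cdot,w)$ down so that its mass $\sum_yw\,z(y,w)$ is rounded down to a multiple $\zeta(w)$ of $\xi$. Then average $z$ on each box. Since $\bar F_A$ is constant on blocks, all conditions of Step 2 hold for this $\zeta$. Moreover,
\begin{equation}\label{eq:mass}
\sigma-\theta-|\cW|\xi\le|\zeta|\le\sigma,
\end{equation}
and Theorem~\ref{thm:merge} and \eqref{eq:rho} give
\[
\cT(\alpha_{F^*},\zeta)\le\cT(\alpha_{F^*},\alpha_V)+\cT(\alpha_V,\zeta)\le\frac2\gamma\big(\gamma^4+\sqrt2\,\gamma^2\big)+2\gamma=O(\gamma).
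\]

\emph{Cost of Step 3.} Take any feasible $z$ for this $\zeta$. On good boxes, apply Lemma~\ref{lem:quant}. On a bad box, transport the mass $w\,z(y,w)$ from $w$ to $W(y)$. By \eqref{eq:rho}, this costs at most $2W(y)$ for each $y$. Hence $\cT(\zeta,\alpha_{W'})=O(\gamma)$.

Write $\sqcup$ for the disjoint union of vectors. Since $E^*$ and $F^*$ have disjoint supports, $\alpha_{R^*}=\alpha_{E^*}+\alpha_{F^*}$. Lemma~\ref{lem:dp}, the two transport bounds above, and Theorem~\ref{thm:stable} give
\[
H^*(R^*\Vert E\sqcup W')\le O(\gamma\log(1/\gamma))+o(1).
\]

Each channel in Step 3 stays within blocks, and by \eqref{eq:block} it moves mass at most $1/b$. Fano's inequality bounds the entropy of its input given its output. By Proposition~\ref{prop:basic}(3), the bound also holds for the input $W'_A\le\bar F_A$. Summing over colors,
\[
H^*(E\sqcup W'\Vert E\sqcup G)\le K\Big(h_{\mathsf b}(1/b)+\frac{\log b}b\Big)=O(\gamma).
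\]

A tuple in a good box differs from every center in at least two colors, so it lies outside the support of $E$. The bad boxes have $G$-mass at most $7\gamma$. By Proposition~\ref{prop:basic}(3),
\[
H^*(E\sqcup G\Vert R)\le h_{\mathsf b}(7\gamma).
\]

Finally, $|E|=|E^*|$ by \eqref{eq:consistent}, so \eqref{eq:mass} gives $|R^*|\ge|R|\ge1-4L^{-2}$. The conversion $R'$ of $R$ therefore belongs to $\mathcal L$. By Lemma~\ref{lem:reduce} and Proposition~\ref{prop:basic}(1),
\[
H^*(P\Vert R')\le H^*(P\Vert R^*)+H^*(R^*\Vert R)+o(1)\le H^*+O(\gamma\log(1/\gamma))+o(1).
\]
This proves Theorem~\ref{thm:list}. \qed

\end{document}
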